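# Effective-distance laws and rigidity in probabilistic context-sensitive grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a probabilistic context-sensitive grammar (PCSG), the rewriting of a symbol depends on its neighbors. Nakaishi and Hukushima observed numerically that the mutual information and the context-free independence breaking of a PCSG decay exponentially with an effective distance. We prove this law, with upper and lower bounds, for every finite vocabulary, every positive context sensitivity and arbitrary depth. We also treat grammars with vanishing weights. The symbol frequencies are analytic in the context sensitivity on the open unit interval, and the averaged correlations either decay at least exponentially or do not decay. Finally, we determine the independence breaking between whole subtrees. For positive weights it is exponentially small for separated subtrees, whereas for adjacent subtrees it grows linearly with their height unless the rules ignore their neighbors. Hence no context-free grammar with finitely many hidden symbols reproduces the trees of such a PCSG.

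## I. Introduction

A probabilistic context-free grammar (PCFG) grows a tree by rewriting each symbol independently of its surroundings. This makes it solvable. The mutual information between two nodes decays exponentially with the length of the path joining them [1]. The random language model (RLM) [2], an ensemble of PCFGs, has an analytic order parameter when the vocabulary is finite [3].

Nakaishi and Hukushima [4] removed this independence by letting a rule read the two neighboring symbols. They simulated the resulting PCSG with two symbols and depth at most 11. They saw no singularity in the distribution of a symbol. They found that the mutual information $I$ decays exponentially with an *effective distance* $d$, which allows a horizontal shortcut, and that their new metric $J$ of context-free independence breaking does the same. They gave a heuristic for the decay of $I$ and asked for a theory. They also asked whether atypical grammars show singularities or non-exponential decay.

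Later studies have gone in other directions. In treebanks, $I$ and $J$ are better fitted by power laws in the path length [5]. Transitions have been reported numerically in different context-sensitive models, which have length-preserving rules [6]. Context-free models have been studied at large vocabulary [7] and under tempered sampling [8]. Random string rewriting has a mathematical literature of its own [9]. To our knowledge, none of these works proves the observations of Ref. [4] or answers its questions.

This paper makes three contributions.

1. **A two-sided law.** For every pair of distant nodes, both $I$ and $J$ lie between $e^{-Cd}$ and $Ce^{-cd}$, outside a set of grammars of arbitrarily small probability. The upper bound holds for every grammar with positive weights (Theorems 2 and 3).
2. **Atypical grammars.** No choice of weights makes the symbol frequencies singular at an intermediate context sensitivity. No choice makes the averaged $I$ or $J$ decay as a power of $d$ (Theorems 1 and 4).
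3. **Whole subtrees.** Reference [4] used children in place of whole subtrees, because the latter could not be sampled adequately. We find the order of magnitude of the whole-subtree quantity. It separates PCSGs even from PCFGs with hidden symbols (Theorem 5).

Several tools are borrowed. Narrow dependence cones, transfer operators and cut bounds on entropy are familiar from the multiscale entanglement renormalization ansatz and its classical analog [10]. Backward exploration is standard for noisy local dynamics [11], as are coalescing lineages for the voter model [12]. The spectral argument follows the Doeblin–Fortet tradition [13]. Small values of analytic functions are controlled by Cartan's theorem [14], in the manner of Ref. [15].

Section II defines the model. Sections III, IV and V treat the distribution of a symbol, the mutual information and the independence breaking. Section VI concludes.

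## II. Model

### A. Grammar and effective distance

The vocabulary $V$ has $K\ge2$ symbols; Ref. [4] takes $K=2$. Each node $i$ of the complete binary tree has a depth $|i|$ and a symbol $\sigma_i$. The root symbol is uniform. The nodes of one depth form a *row*, and they are rewritten one by one in uniformly random order. A symbol $A$ whose neighbors in the current string are $L$ and $R$ becomes $BC$ with probability

$$
W(BC|LAR)=(1-q)M^{\rm CF}_{ABC}+qM^{\rm CS}_{LAR,BC}. \tag{1}
$$

At an end of the string, the missing neighbor is the null symbol $\lambda$. We call $W$ *positive* if all its entries are positive.

We realize the order by independent uniform *clocks* $t_u$, and give each node an independent *coin* for choosing its output. A node thus reads a neighbor's own symbol if that neighbor is later. Otherwise it reads the neighbor's nearer child.

The weights $M=(M^{\rm CF},M^{\rm CS})$ range over a product of simplices $\mathcal P$, with Lebesgue measure ${\rm vol}$. In the lognormal ensemble, the logarithms of the unnormalized weights are independent Gaussians of variance $1/(2\epsilon)$. Its average is denoted by $[\cdots]_\epsilon$. On each simplex the density is proportional to

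$$
\Big(\prod_kM_k\Big)^{-1}\exp\Big[-\epsilon\sum_k(\ln M_k-\overline{\ln M})^2\Big],
$$

where the bar is the mean over $k$. This density is bounded.

Count a node among its own ancestors. Let $m$ be the greatest depth at which the ancestors $i',j'$ of $i,j$ are equal or horizontally adjacent. The effective distance is

$$
d=d_{ij}=|i|+|j|-2m .
$$

This is the distance of Ref. [4], with the deepest admissible ancestors chosen. We have $i'=j'$ only if one of the two nodes is an ancestor of the other.

Positive constants $c,C$ may change from line to line. Unless nodes are explicitly fixed, the constants do not depend on the nodes or on the depth of the tree.

### B. Dependence cones

Let $S_0$ be an interval in a row. Given $S_k$, take its parents and extend this interval on each side for as long as the clocks decrease outward. Call the result $U_k$. Add one more node on each side, where there is one, to obtain $S_{k+1}$. The symbols on $S_k$ are determined by the symbols and clocks on $S_{k+1}$ and the coins on $U_k$. We call $(S_k)$ the *cone* of $S_0$.

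Let $w_k=|S_k|$, and let $G_k$ be the total length of the two extensions. Each extension has length at least $g$ with probability at most $1/(g+1)!$. Hence $\mathbb E[e^{\theta G_k}\mid\text{previous steps}]\le C_\theta$ for every $\theta>0$. Since $w_{k+1}\le w_k/2+3+G_k$,

$$
\mathbb E\exp\Big(\theta\sum_{k\le r}w_k\Big)\le e^{2\theta w_0}C_\theta^{\,r}. \tag{2}
$$

Let $o_k$ be the distance by which $S_k$ overhangs the ancestors of $S_0$ on a given side. Then $o_0=0$ and $o_{k+1}\le o_k/2+2+G_k$. Jensen's inequality applied to the resulting geometric sum gives

$$
\mathbb E\,e^{\theta o_k}\le C_\theta\quad\text{uniformly in }k\text{ and }S_0. \tag{3}
$$

For fixed $q$ and $0<\delta\le1/2$, define the compact convex set

$$
\mathcal D_\delta=\Big\{M\in\mathcal P:\ \sum_{BC}\min_{LAR}W(BC|LAR)\ge\delta\Big\}.
$$

Every positive grammar lies in some $\mathcal D_\delta$. On this set, $W=\delta\nu+(1-\delta)W'$, where $\nu$ is a distribution on $V^2$ and $W'$ is a grammar. We may therefore declare each node *fresh* with probability $\delta$, in which case it draws its output from $\nu$ and reads nothing.

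Stop the cone at the first $k$ for which all of $U_k$ is fresh, or at the root. The nodes collected, including $S_{k+1}$, form the *cluster* of $S_0$. The randomness attached to the cluster determines the symbols on $S_0$. Here the root symbol is regarded as attached to the root.

**Lemma 1.** *On $\mathcal D_\delta$, the size $N$ of the cluster satisfies $P(N>\ell)\le Ce^{2w_0-c\ell}$.*

*Proof.* By Eq. (2), there is a constant $b$ such that $\sum_{k\le r}w_k\le br$ except with probability $e^{2w_0-r}$. In that case at least half of $w_1,\dots,w_r$ are at most $2b$. Given the clocks, each corresponding step stops the cone independently with probability at least $\delta^{2b}$. Thus $P(N>br)\le e^{2w_0-r}+(1-\delta^{2b})^{r/2}$. ∎

## III. Distribution of a symbol

### A. Dependence on the context sensitivity

Put $\pi_{A,i}(q)=P(\sigma_i=A)$. For a tree of depth $D$, the quantities of Ref. [4] are

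$$
\pi_A=\frac{\sum_i\pi_{A,i}(q)}{2^{D+1}-1},\qquad
\Delta^2=\frac{\sum_{i,A}[\pi_{A,i}(q)-\pi_{A,i}(0)]^2}{K(2^{D+1}-1)} .
$$

**Theorem 1.** *For every $M\in\mathcal P$ there is an integer $p\ge1$ with the following property. As $D\to\infty$ in any residue class modulo $p$, both $\pi_A$ and $\Delta^2$ converge, and their limits are real analytic in $q\in(0,1)$. If all entries of $M$ are positive, one may take $p=1$, and the limits are analytic on $[0,1]$.*

In particular, the limit of $\Delta$ is analytic in $(0,1)$ wherever it is nonzero. The endpoints cannot be included in general. Take $K=2$, let the context-free rule be $A\to AA$, and let the context-sensitive rule always produce $00$. The limit of $\Delta$ then jumps from $0$ to $1/2$ at $q=0$. Exchanging the two rules moves the jump to $q=1$.

For the proof, pad each row with nulls, which obey $\lambda\to\lambda\lambda$. Consider four independent copies of the grammar, possibly with different weights. Define a Markov operator $T$ on $\Omega=((V\cup\{\lambda\})^4)^{\mathbb Z}$ as follows. Rewrite all four rows, then move the origin to a uniformly chosen child of the old origin, the same child in every copy. Started from the roots, this chain describes row $n$ as seen from a uniform node.

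Let ${\rm var}_kf$ be the largest change of $f$ between configurations that agree on $[-k,k]$. Let $\mathcal B_a$ be the Banach space with norm $\|f\|_a=\sup|f|+\sup_ka^k{\rm var}_kf$.

**Lemma 2.** *Fix which weights vanish in each copy. There are an integer $p$ and operators $\Pi$ on $\mathcal B_4$, real analytic in the remaining weights, such that $\|T^n-T^{\,n\bmod p}\Pi\|\le Ce^{-cn}$. The constants may depend on the weights.*

*Proof.* We first show compactness. Allow normalized complex weights with $\sum_{BC}|W(BC|LAR)|\le\Lambda$, where $\Lambda^4=6/5$. Successive truncation writes $f=\sum_kf_k$, where $f_k$ depends only on $[-k,k]$ and $\sup|f_k|\le C4^{-k}\|f\|_4$.

Condition on the clocks, and let $g$ be the longest of the eight extensions of the interval $[-\lceil k/2\rceil,\lceil k/2\rceil]$. The conditional value of $Tf_k$ is a polynomial in the weights. It depends only on positions within $k/2+g+2$ of the origin, and its modulus is at most $\Lambda^{4(k+2g+2)}\sup|f_k|$. Therefore

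$$
\|Tf_k\|_8\le C\sum_{g\ge0}\frac{8^{k/2+g}\Lambda^{4(k+2g)}}{g!}\,4^{-k}\|f\|_4
\le C\Big(\frac{3\sqrt8}{10}\Big)^k\|f\|_4 .
$$

The bound is summable. Thus $T:\mathcal B_4\to\mathcal B_8$ is bounded and holomorphic in the weights. Since $\mathcal B_8$ embeds compactly in $\mathcal B_4$, the operator $T$ is compact on $\mathcal B_4$.

Now take real weights. Then $T$ does not increase the supremum norm. Its eigenvalues consequently lie in the closed unit disk, and the finitely many on the unit circle have no nontrivial Jordan blocks. We show that their multiplicities depend only on which weights vanish.

Call a nonempty closed set $E\subset\Omega$ *absorbing* if ${\rm supp}\,T(\eta,\cdot)\subset E$ for all $\eta\in E$. By compactness, every absorbing set contains a minimal one. Let $Z$ be the union of the minimal ones. For $|\zeta|=1$, let $\mathcal S_\zeta$ consist of the restrictions to $Z$ of continuous functions satisfying

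$$
f(\eta')=\zeta f(\eta)\qquad\text{for }\eta\in Z,\ \eta'\in{\rm supp}\,T(\eta,\cdot). \tag{4}
$$

The supports, and hence $\mathcal S_\zeta$, depend only on which weights vanish. We claim that restriction is a bijection from $\ker(T-\zeta)$ to $\mathcal S_\zeta$.

Suppose that $Tf=\zeta f$ and that $E$ is absorbing. Equality in the triangle inequality shows that the maximizers of $|f|$ on $E$ form an absorbing set, on which the relation (4) holds. Taking $E$ minimal gives $f|_Z\in\mathcal S_\zeta$. Taking $E=\Omega$ shows that $|f|$ attains its maximum on $Z$, which proves injectivity.

Conversely, let a continuous $f$ satisfy Eq. (4). The averages $n^{-1}\sum_{k<n}\zeta^{-k}T^kf$ equal $f$ on $Z$. They converge uniformly to an element of $\ker(T-\zeta)$. Indeed, this holds on the dense subspace $\mathcal B_4$, the averages are contractions, and the kernel is finite dimensional. This proves the claim.

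If $f\in\mathcal S_\zeta$, then $f^k\in\mathcal S_{\zeta^k}$. The unimodular eigenvalues are therefore roots of unity, with a common period $p$. The Riesz projection for small circles around them is locally holomorphic in the weights and has constant rank [16]. For real weights with the given zeros, the unimodular eigenvalues exhaust this rank. The projection is the required $\Pi$. ∎

*Proof of Theorem 1.* Give the four copies sensitivities $q,0,q,0$. The row average of $[\pi_{A,i}(q)-\pi_{A,i}(0)]^2$ is the expectation of

$$
f=\big(1_A(\eta_0^{1})-1_A(\eta_0^{2})\big)\big(1_A(\eta_0^{3})-1_A(\eta_0^{4})\big).
$$

For $\pi_A$, use $f=1_A(\eta^1_0)$. The zeros of $W$ are the same for all $q\in(0,1)$. By Lemma 2, the tree average for $D\equiv r$ converges to

$$
\sum_{k\ge0}2^{-k-1}\,\mathbb E\big[(T^{(r-k)\bmod p}\,\Pi f)(\eta_{\rm root})\big].
$$

This is a finite linear combination of analytic functions.

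If $M$ is positive, there are no zeros for any $q\in[0,1]$. Moreover, Lemma 1 shows that $\pi_{A,i}$ is within $Ce^{-c\ell}$ of a function of the last $\ell$ steps of the path to $i$. The only exceptions are nodes near the root or the ends of a row, and their fraction tends to zero. The row averages therefore converge without passing to residue classes. ∎

### B. Order parameter of the random language model

Theorem 1 defines the infinite-depth $\pi_A$ for almost every lognormal grammar. For any bounded measurable function $f$ of the grammar,

$$
[f]_\epsilon=\frac{\int f(M(x))e^{-\epsilon|x|^2}dx}{\int e^{-\epsilon|x|^2}dx},
$$

where $x$ lists the logarithms of the unnormalized weights. This expression is holomorphic for ${\rm Re}\,\epsilon>0$. All moments of $\pi_A$ are thus analytic in $\epsilon$. So is its Binder parameter, because $\pi_A$ is not almost surely constant. The conclusion of Ref. [3] therefore extends to every $q$.

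## IV. Mutual information between two nodes

Let $I_{ij}$ be the mutual information between $\sigma_i$ and $\sigma_j$.

**Theorem 2.** *Fix $K\ge2$, $q\in(0,1]$, $\delta\in(0,1/2]$ and $\epsilon>0$. For all nodes $i,j$ other than the root with $d\ge1$:*

*(a) $I_{ij}\le Ce^{-cd}$ for every $M\in\mathcal D_\delta$;*

*(b) ${\rm vol}\{M\in\mathcal D_\delta: I_{ij}\le e^{-td}\}\le Ce^{-ct}$ for every $t>0$;*

*(c) $-C(d+m)\le[\ln I_{ij}]_\epsilon\le C-cd$.*

The ensemble has bounded density, and the sets $\mathcal D_\delta$ exhaust it. Hence, for every $\gamma>0$, there are constants such that each pair satisfies

$$
e^{-Cd}\le I_{ij}\le Ce^{-cd}
$$

with probability at least $1-\gamma$. Part (c) concerns the average plotted in Ref. [4]. There $i$ is fixed, so $m$ is bounded.

Part (b) fails at $q=0$, because pairs with a given $d$ can be arbitrarily far apart along the tree. Any positive context sensitivity therefore changes the relevant distance.

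### A. Upper bound

Put $\ell=\lfloor d/7\rfloor$. The *box* of $v$ consists of the nodes at depths from $|v|-\ell$ to $|v|$ that lie within horizontal distance $\ell$ of an ancestor of $v$.

The boxes of $i$ and $j$ are disjoint. Otherwise their ancestors would be within distance $2\ell$ at some depth at least $\max(|i|,|j|)-\ell$. At most $2\ell$ rows higher they would be equal or adjacent, which gives the contradiction $d\le6\ell$.

By Lemma 1, the symbols of $v$ and its two children equal a function of the randomness in the box of $v$, except with probability $Ce^{-c\ell}$. For these triples $\tau_i,\tau_j$ we obtain

$$
\|P(\tau_i,\tau_j)-P(\tau_i)P(\tau_j)\|_{\rm TV}\le Ce^{-cd}. \tag{5}
$$

For variables with a bounded number of values, let $\varepsilon$ be the total variation distance between the joint law and the product law. Pinsker's inequality and the continuity of entropy give

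$$
2\varepsilon^2\le I\le C\varepsilon^{1/2}. \tag{6}
$$

This proves (a). The upper bound in (c) follows because $I_{ij}\le\ln K$ always, and $\mathcal D_\delta$ has positive probability.

### B. Lower bound

Contributions from different paths can cancel, so a single path does not give a lower bound for a general grammar. We instead find one grammar without cancellation, and transfer the bound to the others by analyticity.

**Lemma 3.** *For a set $S$ of at most four nodes, $P(\sigma_S=s)$ is a polynomial in $M$. It is bounded by $C$ on a complex $\rho$-neighborhood of $\mathcal D_\delta$, where $\rho>0$ does not depend on $S$. On the complex $1$-neighborhood of $\mathcal P$ it is bounded by $C^{n+1}$, where $n$ is the largest depth in $S$. Both neighborhoods are taken among normalized weights.*

*Proof.* Near $\mathcal D_\delta$, write $W=\delta\nu+(1-\delta)W'$, with $\nu$ taken from a nearby point of $\mathcal D_\delta$. Then $\sum_{BC}W'=1$ and $\sum_{BC}|W'|\le\Lambda=1+C\rho$.

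Fix the clocks and the fresh nodes. Outputs that are not needed to determine $\sigma_S$ can be summed in reverse order of rewriting, and each sum equals one. What remains has modulus at most $\Lambda^N$, where $N$ is the total size of the clusters. Lemma 1 and Hölder's inequality give $\mathbb E\Lambda^N\le C$ for small $\rho$. For the second bound, use full cones and Eq. (2). ∎

**Lemma 4.** *Let $\mathcal D$ be a compact convex subset of a real Euclidean space, and let $s\ge1$. Suppose that $F$ is holomorphic with $|F|\le e^s$ on the complex $\rho$-neighborhood of $\mathcal D$, and that $|F(M_0)|\ge e^{-s}$ for some $M_0\in\mathcal D$. Then*

$$
{\rm vol}\{M\in\mathcal D:|F(M)|\le e^{-ts}\}\le Ce^{-ct},
$$

*with constants depending only on $\mathcal D$ and $\rho$.*

*Proof.* We use Cartan's theorem [14]. Let $f$ be holomorphic on $|z|\le2eR$ with $f(0)=1$, and let $0<\alpha\le3e/2$. On $|z|\le R$, outside disks whose radii sum to at most $4\alpha R$,

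$$
\ln|f(z)|\ge-\Big(2+\ln\frac{3e}{2\alpha}\Big)\ln\max_{|z|\le 2eR}|f| .
$$

Restrict $F$ to a segment in $\mathcal D$ starting at $M_0$, and put $R=\rho/6$. Suppose that $|F|\ge e^{-C_1s}$ at a point $x$ of the segment. With $\alpha=1/100$, the theorem gives a point of $[x+R/2,x+R]$ at which $|F|\ge e^{-C_2s}$.

A bounded number of such steps covers the segment by intervals of length $R$, with $|F|\ge e^{-Cs}$ at their left endpoints. Apply the theorem on each interval with $\alpha=e^{-ct}$. This proves the estimate on the segment. Integration in polar coordinates about $M_0$ completes the proof. ∎

We now define the *copying grammar*. Choose two symbols, called marked and unmarked, and put $z=q/200$.

Each node other than the root is *active* with probability $z$. An active node chooses uniformly one of the positions $L,A,R$ and one of the three nonempty subsets of its children. The chosen children copy the symbol read at that position. Every other child is a *source*, and so is a child that would copy $\lambda$. Sources are marked independently with probability $\mu$, and are otherwise unmarked.

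This grammar has the form (1). The rule $M^{\rm CF}$ produces two sources, and $M^{\rm CS}$ is active with probability $1/200$ except in the root context $\lambda A\lambda$. The grammar lies in $\mathcal D_{1/2}\subset\mathcal D_\delta$.

Following copies backward from a node gives its *lineage*, which ends at a source. Write $u\sim v$ if two nodes have the same source. The law of this partition does not depend on $\mu$, and its classes are marked independently.

*Proof of (b) and (c).* Let $F(M)$ be the covariance of the events that $i$ and $j$ are marked. In the copying grammar, $F=\mu(1-\mu)P(i\sim j)$.

Assume $|i|\le|j|$, so that $|j|>m\ge1$. Let the lineage of $i$ climb through parents to $i'$. Let the lineage of $j$ climb to a child of $j'$, which then copies $i'$. This prescribes the choices of $d$ distinct nodes and at most one comparison of clocks. Hence $P(i\sim j)\ge\frac12(z/9)^d$.

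At $\mu=1/2$ we obtain $F\ge e^{-Cd}$. Apply Lemmas 3 and 4 on $\mathcal D_\delta$ with $s=Cd$. Since $I_{ij}\ge2F^2$, this gives (b).

On $\mathcal P$ the same lemmas apply with $s=C(d+m)$. Integrating the tail bound against the bounded density of the ensemble gives the lower bound in (c). ∎

## V. Context-free independence breaking

### A. Children of two nodes

The metric $J_{ij;AB}$ of Ref. [4] is the mutual information between the children of $i$ and the children of $j$, conditional on $\sigma_i=A$ and $\sigma_j=B$. Write $P(A,B)$ for the probability of this condition, and put $\bar J_{ij}=\sum_{A,B}P(A,B)J_{ij;AB}$.

**Theorem 3.** *There is $d_0=d_0(K,q)$ such that, for $d\ge d_0$, Theorem 2 holds with $I_{ij}$ replaced by $\bar J_{ij}$. It also holds for each $J_{ij;AB}$, provided that in (a) all entries of $W$ are at least $\delta$.*

*Proof.* For events $x$ and $y$ concerning the children of $i$ and of $j$, put

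$$
F=P(A,B)P(A,B,x,y)-P(A,B,x)P(A,B,y).
$$

This is $P(A,B)^2$ times a conditional covariance. Equation (6) gives

$$
2F^2\le P(A,B)J_{ij;AB}\le C\Big(\sum_{x,y}|F|\Big)^{1/2}, \tag{7}
$$

where the sum runs over the values of the two pairs of children.

By Eq. (5), $|F|\le Ce^{-cd}$. If all weights are at least $\delta$, Eq. (5) also gives $P(A,B)\ge\delta^2/2$ for large $d$. Together with $J_{ij;AB}\le2\ln K$, this proves the upper bounds.

For the lower bounds, Lemmas 3 and 4 reduce the problem to finding a copying grammar with $|F|\ge e^{-Cd}$. Assume $|i|\le|j|$. We choose children $a$ of $i$ and $b$ of $j$, and let $x,y$ be the events that they are marked.

If $i$ is an ancestor of $j$, let $a$ be the child of $i$ above $j$, and put $o=a$. Otherwise let $a$ be either child, and put $o=j'$. Require $o$ to be a source. In the second case, also require $i$ to be a source, and join $a$ to $o$ as follows:

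- If $i=i'$, let $a$ copy $j'$.
- If $i\ne i'$, let $a$ copy the sibling of $i$. Let its lineage climb to a child of $i'$, which copies $j'$.

There are two ways to finish. We may let $j$ climb to $o$. Alternatively, we may make $j$ a source and let $b$ copy the sibling of $j$, which climbs to $o$. Either construction prescribes at most $d+4$ choices, each of probability at least $z/9$. It uses at most three comparisons, on disjoint pairs of clocks. Therefore

$$
P(a\sim j,\ i\not\sim j)\ge e^{-Cd},\qquad
P(a\sim b,\ a\not\sim i,\ a\not\sim j)\ge e^{-Cd}. \tag{8}
$$

*The case $A=B$.* Take $A$ as the unmarked symbol. Then

$$
F=\mu P(a\sim b,\ a\not\sim i,\ a\not\sim j)+O(\mu^2).
$$

The remainder has an absolute constant, since at most four classes are involved. Choosing $\mu=e^{-C'd}$ with $C'$ large gives the required bound.

*The case $A\ne B$.* Take $A$ unmarked and $B$ marked. With $\mathcal E_1=\{i\not\sim j\}$ and $\mathcal E_2=\mathcal E_1\cap\{a\sim j\}$,

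$$
F=\mu^2P(\mathcal E_1)P(\mathcal E_2)\big[P(b\sim j|\mathcal E_2)-P(b\sim j|\mathcal E_1)\big]+O(\mu^3). \tag{9}
$$

Two distinct sources are never equivalent. Hence $P(v\sim j)\le2z$ for $v\ne j$, and $P(\mathcal E_1)\ge1-2z$.

Put $n=|j|$, and first suppose that $|i|\le n-2$. Let $p_v$ be the probability that the lineage of $b$ enters row $n$ at $v$. This entry is decided by the choices and clocks of row $n$, which are independent of $\mathcal E_1$ and $\mathcal E_2$. Thus

$$
P(b\sim j|\mathcal E_k)=p_j+\sum_{v\ne j}p_vP(v\sim j|\mathcal E_k).
$$

We have $\sum_vp_v\le z$, so for $k=1$ the last sum is at most $4z^2$.

On $\mathcal E_2$, the node $j$ is not a source, because the lineage of $a$ cannot visit it. Its parent therefore chose one of the two subsets containing $j$. These are equally likely, and exchanging them does not alter the lineages of $i$, $a$ or $j$. The sibling $j^+$ consequently satisfies $P(j^+\sim j|\mathcal E_2)\ge1/2$. Since $p_{j^+}\ge z/9$, the bracket in Eq. (9) is at least

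$$
z/18-4z^2\ge z/36 .
$$

Now suppose that $|i|\ge n-1$. The ancestors of $i$ and $j$ in row $n-1$ are at least $2^{d/2-2}$ apart. Force two adjacent nodes midway between them, and their four children, to be inactive. One of our four lineages can notice this barrier only after $c2^{d/2}$ copying steps. The coefficient of $\mu^2$ in Eq. (9) therefore changes by $O(z^{c2^{d/2}})$, which is negligible against Eq. (8) for $d\ge d_0$.

With the barrier, the lineages of $i,a$ and those of $j,b$ use disjoint choices and clocks in rows $n-1$ and $n$. The preceding argument then applies, using the part of row $n$ on the side of $j$.

In both situations the coefficient of $\mu^2$ is at least $e^{-Cd}$. We again choose $\mu=e^{-C'd}$. ∎

### B. Grammars with vanishing weights

Without positivity, correlations need not decay, as the rule $A\to AA$ shows. Selected pairs can also decay slowly for a trivial reason. If left children copy their parents exactly and right children copy them with noise, only right steps lose information. Averaging over positions removes this effect and leaves two possibilities.

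**Theorem 4.** *Fix any grammar and two distinct nonadjacent nodes $u,v$ of the same depth. Let $i,j$ be independent uniform descendants of $u,v$, lying $h$ rows below them, so that $d_{ij}=d_{uv}+2h$. There is a period $p$ such that, on each residue class of $h$ modulo $p$, the average of $I_{ij}$ is either $O(e^{-ch})$ or has a positive lower limit. The same holds for $\bar J_{ij}$.*

*Proof.* Let $a(h)$ be the average of $\sum F^2$. Here $F$ runs over the covariances of symbol indicators in the case of $I$, and over the polynomials in Eq. (7) in the case of $\bar J$. Equations (6) and (7) and Jensen's inequality place the average in question between $c\,a(h)$ and $Ca(h)^{1/4}$. It suffices to show that $a(h)$ converges exponentially fast on residue classes.

Using four independent copies, $F^2$ is the expectation of a fixed signed sum of products $\phi\psi$. The factor $\phi$ depends on $i$ and its children, and $\psi$ on $j$ and its children. Their conditional expectations $\hat\phi,\hat\psi$, given the row of $i$ and $j$, belong to $\mathcal B_4$, because the extensions have factorial tails.

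Put $k=\lfloor h/2\rfloor$. In row $|u|+l$, the descendants of $u$ and $v$ are separated by at least $2^l$ nodes. By Eq. (3), the cones of the two pairs of children stay on opposite sides of a fixed dividing line in all rows with $l\ge k$, except with probability $O(e^{-2^{k-1}})$. Hence

$$
a(h)=\sum\pm\,\mathbb E\big[(T^{h-k}\hat\phi)(\eta)\,(T^{h-k}\hat\psi)(\eta')\big]+O(e^{-2^{k-1}}),
$$

where $\eta,\eta'$ are row $|u|+k$ as seen from the two ancestors. The same formula holds for $a(h+p)$ with the same $k$. Lemma 2 now gives $|a(h+p)-a(h)|\le Ce^{-ch}$. ∎

### C. Whole subtrees

Let $i\ne j$ have the same depth. Let $X^h,Y^h$ be the labeled subtrees of height $h\ge1$ rooted at them, and define

$$
\mathcal J^h_{ij}=I(X^h;Y^h\mid\sigma_i,\sigma_j).
$$

This vanishes for a PCFG and equals $\bar J_{ij}$ at $h=1$. We say that $W$ *ignores its neighbors* if $W(BC|LAR)$ is the same for all $L,R\in V$. No condition is imposed on null contexts.

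**Theorem 5.** *Let $W$ be positive. The following hold, with constants depending only on $W$.*

*(a) If $i,j$ are not adjacent, then $\bar J_{ij}\le\mathcal J^h_{ij}\le Ce^{-cd}$ for all $h$.*

*(b) If $i,j$ are adjacent and $W$ ignores its neighbors, then $\mathcal J^h_{ij}\le3\ln K$.*

*(c) If $i,j$ are adjacent and $W$ does not ignore its neighbors, then $ch-C\le\mathcal J^h_{ij}\le Ch$.*

By (a) and Theorem 3, separated whole subtrees also obey the two-sided law. Since the root symbols are functions of the subtrees,

$$
I(X^h;Y^h)-2\ln K\le\mathcal J^h_{ij}\le I(X^h;Y^h).
$$

It is therefore enough to estimate $I(X^h;Y^h)$. The lower bound in (a) is data processing.

*Proof of the upper bounds.* Let the common depth be $n$ and the horizontal distance be $r$, with $i$ on the left. Identify nodes with half-open dyadic subintervals of $[0,1)$, and take the midpoint of the gap between $i$ and $j$. In each row, call the node containing this point *central*. Let $\partial$ consist of the central nodes and their neighbors.

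Form the clusters of the bottom rows of $X^h$ and $Y^h$, allowing the cones to stop only above row $n$. For $u\in\partial$ of depth less than $n+h$, let $Z_u$ record the output of $u$ if $u$ lies in either cluster, and be blank otherwise. Put $Z=(Z_u)$. Let $R_-$ and $R_+$ be the clocks and coins strictly to the left and right of the central nodes.

We can evaluate $X^h$ backward from $(R_-,Z)$, looking up the output whenever a node of $\partial$ is needed. Likewise, $Y^h$ is a function of $(R_+,Z)$. Since $R_-$ and $R_+$ are independent,

$$
I(X^h;Y^h)\le H(Z)+I(R_-;R_+|Z)\le2H(Z)\le C\sum_{u}\sqrt{p_u},
$$

where $H$ is entropy and $p_u$ is the probability that $Z_u$ is not blank.

For $u$ of depth $n+k$, Eq. (3) gives $p_u\le C\exp[-(r-1)2^{k-1}]$. For $k<0$, Lemma 1 also gives $p_u\le Ce^{-c|k|}$, because the widths of the cones in row $n$ have bounded exponential moments.

If $r=1$, the sum is at most $Ch$. If $r\ge2$, use the first estimate for $k\ge-\frac12\log_2r$ and the second for smaller $k$. The sum is then at most $Cr^{-c}$. This proves (a), since $d\le2\lceil\log_2r\rceil$.

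In case (b), each subtree evolves autonomously after its first step. Hence $I(X^h;Y^h)\le H(X^1)\le3\ln K$. ∎

For the lower bound in (c), we must exclude the possibility that averaging over the order cancels the context dependence. Let $\Gamma(\xi|\eta)$ describe one update of a row $\eta\in V^{\mathbb Z}$, where $\xi_x\in V^2$ is the output at position $x$.

**Lemma 5.** *If $W$ is positive and $\Gamma$ is a product $\prod_xQ(\xi_x|\eta_x)$, then $W$ ignores its neighbors.*

*Proof.* Put $\omega(BC|LAR)=W(BC|LAR)/Q(BC|A)$. Call position $x$ *doubled* if $\xi_x=\eta_x\eta_x$. The neighbors of a doubled position read the same symbol there whatever the order.

Prescribe the outputs on $[-4,4]$, all doubled except possibly at $0$ and $1$. Given the clocks, their probability is the product of the weights at $|x|\le3$ and two end factors. The former product involves only the clocks $t_{-1},\dots,t_2$. The end factors involve only the clocks with $|x|\ge4$ and the symbols with $|x|\ge3$. The product hypothesis thus implies that

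$$
\mathbb E\prod_{|x|\le3}\omega_x\quad\text{does not depend on }\eta_0,\eta_1,\xi_0,\xi_1, \tag{10}
$$

where $\omega_x$ is the factor used at $x$. We apply this with zero, one and two undoubled positions.

First let all positions be doubled, and write $\omega_*(LAR)=\omega(AA|LAR)$. Fix $O\in V$, and compare the words $LAROO$ and $LAOOO$ on $[-2,2]$. Put $\chi(L,A)=\omega_*(LAO)\omega_*(AOO)$ and $\omega_0=\omega_*(OOO)$. Equation (10) gives

$$
\omega_*(LAR)=\omega_0\,\frac{\chi(L,A)}{\chi(A,R)}. \tag{11}
$$

Next let position $0$ have symbol $A$, neighbors $L,R$ and output $BC$. If it precedes its left neighbor, that neighbor's factor is multiplied by $\alpha=\chi(L,A)/\chi(L,B)$. On the right, the multiplier is $\beta=\chi(C,R)/\chi(A,R)$. Averaging over the six orders gives

$$
\omega(BC|LAR)=\frac{6\,\omega_*(LAR)}{2+\alpha+\beta+2\alpha\beta}. \tag{12}
$$

With ${\rm hm}(x,y)=2xy/(x+y)$, two special cases are

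$$
\omega(AC|LAR)=\frac{2\omega_0\chi(L,A)}{\chi(A,R)+\chi(C,R)},\qquad
\omega(BA|LAR)=\frac{\omega_0\,{\rm hm}(\chi(L,A),\chi(L,B))}{\chi(A,R)} .
$$

Finally, let positions $0,1$ have symbols $A,A'$ and outputs $AC,BA'$. All other factors are the same as in the doubled case. The two possible orders give

$$
\tfrac12\,\omega(AC|LAA')\,\omega(BA'|CA'R)+\tfrac12\,\omega(BA'|AA'R)\,\omega(AC|LAB)
=\omega_*(LAA')\,\omega_*(AA'R).
$$

Put $h_E={\rm hm}(\chi(E,A'),\chi(E,B))$ for $E=A,C$. Also put $s=\chi(A,A')+\chi(C,A')$ and $s'=\chi(A,B)+\chi(C,B)$. The last identity, and its version with $A$ and $C$ exchanged, become

$$
\frac{h_C}{s}+\frac{h_A}{s'}=1,\qquad \frac{h_A}{s}+\frac{h_C}{s'}=1. \tag{13}
$$

Their sum says that $h_A+h_C={\rm hm}(s,s')$. However,

$$
{\rm hm}(x+x',y+y')-{\rm hm}(x,y)-{\rm hm}(x',y')
=\frac{2(xy'-x'y)^2}{(x+y)(x'+y')(x+y+x'+y')}.
$$

Every $2\times2$ minor of $\chi$ must therefore vanish, so $\chi(L,A)=f(L)g(A)$ with $f,g>0$. The difference of the two equations (13) now gives $[f(A)-f(C)][g(A')-g(B)]=0$ for all four symbols. Thus $f$ or $g$ is constant.

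If $g$ is constant, Eqs. (11) and (12) express $W(BC|LAR)$ as $f(L)$ times a function of $A,B,C$. If $f$ is constant, they express it as $1/g(R)$ times such a function. In either case, normalization over $BC$ forces the remaining factor to be constant. ∎

*Proof of the lower bound in (c).* By the chain rule, the increment $\kappa_h=I(X^{h+1};Y^{h+1})-I(X^h;Y^h)$ equals

$$
\mathbb E\,D_{\rm KL}\Big(P(X^{h+1},Y^{h+1}|X^h,Y^h)\,\Big\|\,P(X^{h+1}|X^h)\,P(Y^{h+1}|Y^h)\Big).
$$

In particular, it is nonnegative. Suppose that $\kappa_h\to0$ along some sequence of adjacent pairs with $h\to\infty$. We show that $W$ ignores its neighbors.

Number the bottom row so that $X^h$ ends at $0$ and $Y^h$ starts at $1$. Fix $k<\ell$, and consider the next outputs on $(-k,k]$. Let $e(X^h,Y^h)$ be the total variation distance between two laws of these outputs. The first is their conditional law given $(X^h,Y^h)$. The second is the product of the law of the left half given $X^h$ and that of the right half given $Y^h$. Pinsker's inequality gives $\mathbb E\,e\to0$.

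Overwrite the bottom symbols on $(-\ell,\ell]$ with any prescribed word. This changes $O(\ell)$ positive rule weights, so it changes the probability of $(X^h,Y^h)$ by a factor bounded in terms of $\ell$. The expectation of $e$ after overwriting therefore also tends to zero. As there are finitely many words, we can choose, for each term of the sequence, one configuration for which $e=o(1)$ after every possible overwriting.

The first law is within $\varepsilon_\ell$ of the corresponding marginal of $\Gamma(\cdot|\eta)$, for every $\eta$ extending the overwritten word. Here $\varepsilon_\ell\to0$ as $\ell\to\infty$, by the factorial bound on the extensions. In the second law, the left factor depends only on the left half of the word, and the right factor only on the right half.

Let $h\to\infty$ and then $\ell\to\infty$. It follows that $\Gamma$ factorizes across the cut, with each factor depending only on its own side of $\eta$. By translation invariance it factorizes across every cut, so it is a product over positions. Lemma 5 shows that $W$ ignores its neighbors.

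Under the hypothesis of (c), we therefore have $\kappa_h\ge c$ for all $h\ge h_0$, uniformly over adjacent pairs. Summing the increments proves the bound. ∎

A common way to weaken context-free independence is to give a PCFG hidden symbols, from which the visible labels are emitted [17]. Such a grammar can have $J>0$, so $J$ alone does not distinguish hidden symbols from context sensitivity. Whole subtrees do.

**Corollary.** *Let $W$ be positive and not ignore its neighbors. Any PCFG with hidden symbols that exactly reproduces its labeled trees of depth $D$ needs at least $c\,e^{cD}$ hidden symbols. This holds even if its rules may depend on the node.*

*Proof.* Take $i,j$ to be the children of the root. Given the hidden symbol at $i$, the two subtrees are independent. Their mutual information is thus at most the logarithm of the number of hidden symbols. Apply Theorem 5(c) with $h=D-1$. ∎

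The required vocabulary grows as a power of the sentence length $2^D$.

## VI. Conclusion

The effective-distance law observed in Ref. [4] holds at every depth and for every finite vocabulary. Positive weights give an exponential upper bound, and analyticity gives an exponential lower bound for most grammars. The mechanism behind the upper bound is that the influence of the context spreads by a random amount with factorial tails in each row, while distances double.

The same mechanism restricts atypical grammars. Singularities of the symbol frequencies are confined to $q=0$ and $q=1$, and averaged correlations cannot decay as a power of the effective distance. An asymptotic power law of the kind suggested by treebanks [5] would need an ingredient absent from this model, such as a variable tree shape.

Whole subtrees give the sharpest contrast with context-free grammars. In a positive grammar, any dependence of the rules on non-null neighbors adds a fixed amount of shared information per row along the boundary between two subtrees. No finite set of hidden symbols can carry this information.

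Some questions remain. Our upper and lower rates differ, and we have not shown that $-d^{-1}\ln I$ converges for typical pairs or that $I$ and $J$ share one rate. The analyticity results concern symbol frequencies and ensemble averages of bounded quantities, so they do not exclude transitions in the fluctuations within a fixed grammar. Finally, Theorem 5 concerns labeled trees. It would be useful to know when the same growth is visible in the sentences alone.
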